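# Graphical Symplectic Algebra over Rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present the prop of affine Lagrangian relations by generators and equations over an arbitrary ring with involution, extending a theorem of Booth, Carette and Comfort for fields. The underlying calculus has four local rules and two rules for scalars. After adding any set of equations, it is complete for the modules which satisfy them. Over every domain which is a quotient of a regular ring of finite dimension, we prove that rules of bounded size suffice. This includes the integers, polynomial and Laurent polynomial rings, and coordinate rings of varieties. In contrast, we construct a Noetherian domain of dimension one which admits no presentation of bounded size. The completeness theorems extend to coisotropic relations ordered by inclusion.

## 1 Introduction

A presentation of a prop turns questions about composite systems into questions about rewriting string diagrams. For linear systems the diagrams carry labels in a ring. Completeness proofs usually proceed by Gaussian elimination, and so need the labels to be invertible.

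**Graphical symplectic algebra.** Lagrangian relations describe electrical networks [BF18] and, over $\mathbb F_p$ with $p$ odd, stabiliser circuits modulo scalars [CK21]. Building on the stabiliser calculi of [BC22, PBC+23], Booth, Carette and Comfort presented the props of affine Lagrangian and coisotropic relations over every field [BCC24]. Comfort and de Felice recently gave a complete calculus with a delay generator, using Hermitian matrices over the field $\mathbb F_p(\delta)$ [CdF26]. Both proofs reach a normal form by local complementation and pivoting, which divide by labels.

**Lagrangian relations meet rings.** Division loses information. Over $\mathbb R(s)$ one cannot see the uncontrollable modes of a circuit, and over $\mathbb F_p(s)$ the stabiliser group of the repetition code becomes that of a product state. The calculus of [BSZ17] allows labels in a principal ideal domain, but its relations also live over the field of fractions. Cimasoni and Turaev defined a category of Lagrangian relations over any domain with involution, in which this information is kept [CT05]. We know of no presentation of it in the literature.

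**Path sums meet the model theory of modules.** We write diagrams as formal integrals, in the manner of generating families [Hör71] and path sums [Amy18, Vil20]. Our substitution rule is the analogue of the path-sum rule (HH). In place of a normal form we use three known ideas: the expression of a stabiliser projector as a sum of stabilisers, the chase of database theory [BV84], and elementary duality for modules [Pre09].

**Our contribution.** We keep the generators of [BCC24] and prove the following.

1. Over every ring with involution, one calculus is complete for the interpretation in all modules, and it remains complete under arbitrary extra axioms (Theorem 11). Two further schemes give a presentation of the relations on the ring itself (Theorem 12).
2. Over every domain which is a quotient of a regular ring of finite dimension, rules of bounded size suffice, as they do over fields (Theorem 14). The prop presented is the affine version of the Cimasoni–Turaev category on the standard modules $R^{2n}$.
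3. The corresponding statement for all Noetherian domains is false, already in dimension one (Theorem 16).
4. Three local rules extend the completeness theorem to inclusions of coisotropic relations (Theorem 17).

We do not characterise the rings with a bounded presentation. In particular, for rings with zero divisors our schemes range over matrices of all sizes.

**Structure of paper.** Section 2 sets up the diagrams. Section 3 proves completeness over arbitrary rings, and section 4 treats rules of bounded size. Section 5 concerns coisotropic relations and section 6 gives applications. Appendix A summarises the presentations, and the proofs are in appendix B.

## 2 Graphical languages

Throughout, $R$ is a unital ring with an involution $r\mapsto\bar r$ which reverses products. The symplectic setting is that of a commutative ring with the identity involution. Modules are left modules, and $A^*$ is the conjugate transpose of $A$.

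### 2.1 Potentials

A *form* in a tuple of variables $u$ is an expression $Au+a$ with coefficients in $R$. It may have several components, and it is *linear* if $a=0$.

A *potential* is a pair $S=(Q,q)$ of a matrix $Q=Q^*$ and a vector $q$. It stands for $\frac12u^*Qu+q^*u$ modulo constants, although we never divide by $2$. Its *gradient* is $\nabla S(u)=Qu+q$ and its *linear part* is $S_0=(Q,0)$. Substitution and the pairing of forms are defined by

$$S(Av+a)=(A^*QA,\ A^*(Qa+q)),\qquad \langle Av+a,Bv+b\rangle=(A^*B+B^*A,\ A^*b+B^*a).$$

The pairing is symmetric and biadditive, commutes with substitution, and satisfies $\langle f,Cg\rangle=\langle C^*f,g\rangle$. Expanding both sides gives

$$S(f+g)=S(f)+\langle\nabla S(f),g\rangle+S_0(g).\tag{1}$$

For a Hermitian matrix $C$, we write $C(u)$ for the potential $(C,0)$.

### 2.2 String diagrams

**Definition 1.** A *diagram* $m\to n$ is a finite set $V$ of vertices, a potential on $V$, and an attachment of $m$ input wires and $n$ output wires to vertices, all up to renaming $V$. Composition glues vertices along wires and adds potentials. The tensor product is disjoint union. The *size* of a diagram is $|V|+m+n$.

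This is a prop of decorated cospans [Fon15]. Its arrows are graphs of grey spiders, with phases $(q_v,Q_{vv})$ on the vertices and labels $Q_{vw}$ on the edges. Thus it is the prop generated by spiders and edges modulo the fusion laws in appendix A. It is compact closed, so it suffices to study states $0\to n$.

We write $\int_y[S(x,y)]$ for the diagram with boundary vertices $x$, internal vertices $y$ and potential $S$. Juxtaposition identifies boundary vertices of the same name and adds potentials. We put

$$\delta(f)=\int_w[\langle w,f\rangle],$$

which we read as the constraint $f=0$. A *scalar* is a diagram $0\to0$, and $1$ is the empty diagram. A diagram is *linear* if $q=0$. We obtain $D_0$ from $D$ by setting $q=0$, and $\bar D$ by negating the potential.

## 3 Graphical Lagrangian algebra over a ring

### 3.1 Props of relations

A *pointed module* is a module $M$ with a chosen element $e$. A constant $a\in R$ is read in $M$ as $ae$. Each wire carries a momentum $z\in M$ and a position $x\in M$.

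**Definition 2.** The relation $[\![D]\!]_M$ consists of the boundary values for which there is $u\in M^V$ such that each wire has the position $u_v$ of its vertex $v$, and at every vertex

$$\sum_{\text{outputs at }v}z-\sum_{\text{inputs at }v}z=(Qu+qe)_v .$$

The prop $\mathsf{AffLagRel}_R$ consists of the relations denoted by diagrams in $(R,1)$.

The grey spider of [BCC24] with phase $(a,b)$ is a vertex with $Q=b$ and $q=-a$. The box labelled $c$ is an edge labelled $-c$. The white spider with phase $(a,b)$ is a vertex with $Q=b$, $q=a$ and a box labelled $1$ on each leg. So $\mathsf{AffLagRel}_R$ is generated by the same relations as in [BCC24], read over $R$.

For commutative $R$, equip $R^{2n}$ with the form $\omega((z,x),(z',x'))=z^*x'-x^*z'$.

**Proposition 3.** *Let $R$ be commutative.*

1. *Every coset of a finitely generated submodule $L=L^\perp$ of $R^{2n}$ is a state of $\mathsf{AffLagRel}_R$.*
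2. *If $R$ is a Noetherian domain, the states $0\to n$ are exactly the empty set and the cosets of isotropic submodules of rank $n$.*

The submodules in (2) are the Lagrangian submodules in the sense of [CT05]. Over a field with the identity involution we recover the prop of [BCC24].

### 3.2 Generators and equations

**Definition 4.** The prop $\mathsf{GSA}^{\rm loc}_R$ is the prop of diagrams modulo the following *local rules*. Here $f$ is a one-component form in at most two variables other than $y$, and $T$ is a potential in two variables.

- **(Id)** $\delta(x-x')$ is a plain wire joining $x$ and $x'$.
- **(Move)** $\delta(y-f)[T(y,y')]=\delta(y-f)[T(f,y')]$.
- **(Del)** $\int_y\delta(y-f)=1$.
- **(Dot)** $\int_y[0]=1$.

The prop $\mathsf{GSA}_R$ has two more rules.

- **(One)** $s=1$ for every linear scalar $s$.
- **(Idem)** $ss=s$ for every scalar $s$.

**Proposition 5.** *For every pointed module $M$, the interpretation $[\![-]\!]_M$ is a morphism of props and respects these six rules.*

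### 3.3 Scalable notation

The local rules imply their versions for tuples of any length.

**Lemma 6.** *The following hold in $\mathsf{GSA}^{\rm loc}_R$, for any potential $T$ and any form $f$ in the variables $u$.*

1. *Substitution:* $\delta(y-f)[T(y,u)]=\delta(y-f)[T(f,u)]$ *and* $\int_y\delta(y-f)=1$.
2. *Shift:* $\int_y[T(y,u)]=\int_y[T(\pm y+f,u)]$.
3. *Constraint:* $\delta(f)[T(f,u)]=\delta(f)[T(0,u)]$. *In particular* $\delta(f)\delta(Xf)=\delta(f)$ *for every matrix $X$.*
4. *Every state equals one of the form $\int_y[S(x,y)]$, with a different vertex $x_i$ for each output.*

An *implication* $I$ is a statement about pointed modules of the form "if $f(u)=0$, then $g(u,v)=0$ for some $v$". It has an associated equation

$$\mathrm{Eq}(I):\qquad \delta(f)=\delta(f)\int_v\delta(g).$$

Looking at positions shows that a pointed module satisfying $\mathrm{Eq}(I)$ satisfies $I$.

A triple of matrices $I=(H,G,J)$ denotes the *linear* implication "if $Hy=0$, then $Gy=Jv$ for some $v$". Its *adjoint* is $I^*=(J^*,G^*,H^*)$. The momenta on the two sides of $\mathrm{Eq}(I)$ range over $\operatorname{im}H^*$ and $\operatorname{im}H^*+G^*\ker J^*$. Hence $\mathrm{Eq}(I)$ holds in a module exactly when both $I$ and $I^*$ do. We call $I$ *admissible* if $I$ and $I^*$ hold in $R$.

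For a matrix $J$, define the linear scalar $t_J=\int_v\delta(Jv)$. The next lemma does not use the rules (One) and (Idem).

**Lemma 7.** *Consider a theory containing the local rules and $\mathrm{Eq}(I)$ for all $I$ in a set $\mathcal I$. Suppose that the implication $f(u)=0\Rightarrow\exists v\;g(u,v)=0$ holds in every pointed module satisfying $\mathcal I$. Then there are forms $f'(u,u')$ and $v(u,u')$ and a matrix $X$ such that $g(u,v(u,u'))=Xf'$ and the theory proves*

$$\delta(f)=\int_{u'}\delta(f').$$

*It also proves $\delta(f)\int_v\delta(g)=t_J\,\delta(f)$, where $J$ is the matrix of coefficients of $v$ in $g$. If the implication is $(H,G,J)$, it proves*

$$\delta(Hy)\,\delta(J^*w)[\langle w,Gy\rangle]=\delta(Hy)\,\delta(J^*w).\tag{2}$$

### 3.4 Completeness

Fix states $\psi=\int_y[S(x,y)]$ and $\varphi=\int_{y'}[S'(x,y')]$, with $S=(Q,q)$ and $S'=(Q',q')$. Put

$$f_\psi(z,x,y)=\nabla S(x,y)-(z,0),\qquad \sigma_\psi=\int_{x,y}\delta(\partial_yS(x,y)),$$

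where $\partial_yS$ is the $y$-component of the gradient. Then $[\![\psi]\!]=\{(z,x):\exists y\ f_\psi=0\}$, and the scalar $\sigma_\psi$ says that this set is nonempty. Let $I_{\psi\varphi}$ be the implication $f_\psi=0\Rightarrow\exists y'\ f_\varphi=0$. It expresses $[\![\psi]\!]\subseteq[\![\varphi]\!]$.

**Lemma 8.** *The local rules and (One) prove $\psi\sigma_\psi=\psi$. The theory $\mathsf{GSA}_R$ proves $s=\sigma_s$ for every scalar $s$.*

The next two lemmas pass from equations to implications and back.

**Lemma 9.** *The local rules, (One) and the equation $\psi=\varphi$ prove $\mathrm{Eq}(I_{\psi\varphi})$.*

**Lemma 10.** *If $[\![\psi]\!]=[\![\varphi]\!]$ in every pointed module satisfying a set $\mathcal I$ of implications, then $\mathsf{GSA}_R$ and the equations $\mathrm{Eq}(I)$, $I\in\mathcal I$, prove $\psi=\varphi$.*

Given a set $\mathcal E$ of equations, let $\mathcal I$ consist of $I_{\psi\varphi}$ and $I_{\varphi\psi}$ for all $\psi=\varphi$ in $\mathcal E$. Then $\mathcal E$ and $\mathcal I$ have the same models. Proposition 5 and Lemmas 9 and 10 therefore give:

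**Theorem 11.** *Let $R$ be any ring with involution and $\mathcal E$ any set of equations between diagrams. An equation is derivable from $\mathsf{GSA}_R$ and $\mathcal E$ if and only if it holds in every pointed module satisfying $\mathcal E$.*

Two schemes single out the ring itself.

- **(Cut)** $\mathrm{Eq}(I)$, for every admissible linear implication $I$.
- **(Zero)** $\delta(f)=\delta(f)\delta(x)$, whenever $f=0$ has no solution over $R$. Here $x$ is a new boundary vertex on both sides.

**Theorem 12.** *For every ring with involution, $\mathsf{GSA}_R$ together with (Cut) and (Zero) presents $\mathsf{AffLagRel}_R$.*

## 4 Rules of bounded size

The schemes (One), (Idem), (Cut) and (Zero) have arbitrarily large instances. We now ask when small instances suffice. In this section $R$ is a commutative Noetherian domain with involution, and $k(\mathfrak p)$ is the residue field at a prime $\mathfrak p$.

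**Definition 13.** The domain $R$ has *bounded Betti numbers* if it has finite Krull dimension $d$ and there is $\beta$ such that

$$\dim_{k(\mathfrak p)}\operatorname{Tor}_i^{R_\mathfrak p}(k(\mathfrak p),k(\mathfrak p))\le\beta\qquad\text{for all primes }\mathfrak p\text{ and all }i\le d+2 .$$

Every domain which is a quotient of a regular ring of finite dimension has this property (Lemma 21). This includes all finitely generated domains over a field or over $\mathbb Z$, and their localisations.

**Theorem 14.** *Suppose that $R$ has bounded Betti numbers, and put $\gamma=\beta+d+1$. Then $\mathsf{AffLagRel}_R$ is presented by the local rules and the following rules of bounded size:*

- *(Cut), for matrices with at most $\beta$ rows and columns;*
- *(One), for scalars with at most $\gamma+1$ vertices;*
- *(Zero), for $f=a_1y_1+\dots+a_\gamma y_\gamma-1$ with $(a_1,\dots,a_\gamma)\ne R$;*
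- **(Tor)** *$\delta(ay)[b(y)]=\delta(ay)$, for a single variable $y$, $a\neq0$ and $b=\bar b$.*

In dimension one the rules can be very small.

**Corollary 15.** *Over a Dedekind domain one may take $\gamma=2$, and over a principal ideal domain $\gamma=1$. In both cases the only instances of (Cut) needed are*

$$\delta(ay)=\delta(ay)\int_v\delta(y-bv)\qquad(a,b\ne0).$$

Some hypothesis beyond finite dimension is necessary.

**Theorem 16.** *There is a Noetherian domain $R$ of dimension one, with the identity involution, such that no set of equations between diagrams of bounded size presents $\mathsf{AffLagRel}_R$.*

## 5 Graphical coisotropic algebra

As in [BCC24], we add a generator $\top:0\to1$, interpreted as all of $M^2$. We write $\top(x)$ for a copy attached to the vertex $x$. Its effect is to remove the momentum equation at $x$.

As for linear relations in [BHPS17], we axiomatise inclusion. Arrows are partially ordered, and composition and the tensor product are monotone. Let $\mathsf{GSA}^\top_R$ extend $\mathsf{GSA}_R$ by three rules, where $T$ is a potential in two variables.

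- **(Top)** $[0]\le\top(x)$, with one boundary vertex $x$.
- **(Inv)** $[T(x,x')]\top(x)\top(x')=\top(x)\top(x')$.
- **(Drop)** $\int_x\top(x)=1$.

**Theorem 17.** *Let $R$ be any ring with involution and $\mathcal E$ any set of inequalities. An inequality is derivable from $\mathsf{GSA}^\top_R$ and $\mathcal E$ if and only if the corresponding inclusion holds in every pointed module satisfying $\mathcal E$.*

For a Noetherian domain $R$, let $\mathsf{AffCoisotRel}_R$ be the ordered prop whose states are the empty set and the cosets of submodules of $R^{2n}$ which span a coisotropic subspace over the field of fractions.

**Corollary 18.** *If $R$ has bounded Betti numbers, then $\mathsf{AffCoisotRel}_R$ is presented by the rules of Theorem 14, (Top), (Inv), (Drop), and*

- **(Free)** *$\delta(ax)\top(x)\le\delta(x)$, for $a\ne0$.*

## 6 Applications

### 6.1 Classical mechanics

Networks of resistors, inductors and capacitors are linear diagrams over $\mathbb R[s]$, where $s$ acts by differentiation. The diagrams $\delta((s+1)x)$ and $\delta(x)$ agree over $\mathbb R(s)$, but only the first admits the trajectory $x(t)=e^{-t}$. Our calculus captures exactly the equalities between smooth behaviours, also in several variables.

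**Corollary 19.** *Let $R=\mathbb R[\partial_1,\dots,\partial_d]$ with the identity involution. Two linear diagrams denote the same relation on $C^\infty(\mathbb R^d)$ if and only if they are equal under the rules of Theorem 14.*

### 6.2 Quantum mechanics

Let $R=\mathbb F_p[s_1^{\pm1},\dots,s_d^{\pm1}]$ with $\bar s_i=s_i^{-1}$. In Haah's formalism [Haa13], translation-invariant stabiliser groups on $\mathbb Z^d$ with $n$ qudits per site are, up to phases, the isotropic submodules of $R^{2n}$. By Proposition 3, every such group of rank $n$ is denoted by a linear diagram. Theorem 14 gives a complete calculus of bounded size for them in every spatial dimension. It separates the repetition code $\delta((1-s_1)x)$ from the product state $\delta(x)$.

## References

- [Amy18] M. Amy. Towards large-scale functional verification of universal quantum circuits. arXiv:1805.06908.
- [Avr98] L. L. Avramov. Infinite free resolutions. In *Six Lectures on Commutative Algebra*, Birkhäuser, 1998.
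- [BC22] R. I. Booth, T. Carette. Complete ZX-calculi for the stabiliser fragment in odd prime dimensions. arXiv:2204.12531.
- [BCC24] R. I. Booth, T. Carette, C. Comfort. Graphical symplectic algebra. arXiv:2401.07914.
- [BF18] J. C. Baez, B. Fong. A compositional framework for passive linear networks. arXiv:1504.05625.
- [BHPS17] F. Bonchi, J. Holland, D. Pavlovic, P. Sobociński. Refinement for signal flow graphs. CONCUR 2017.
- [BSZ17] F. Bonchi, P. Sobociński, F. Zanasi. Interacting Hopf algebras. arXiv:1403.7048.
- [BV84] C. Beeri, M. Y. Vardi. A proof procedure for data dependencies. *J. ACM* 31, 1984.
- [CdF26] C. Comfort, G. de Felice. The delayed stabilizer ZX-calculus. arXiv:2607.04015.
- [CK21] C. Comfort, A. Kissinger. A graphical calculus for Lagrangian relations. arXiv:2105.06244.
- [CT05] D. Cimasoni, V. Turaev. A Lagrangian representation of tangles. arXiv:math/0406269.
- [Fon15] B. Fong. Decorated cospans. *Theory Appl. Categ.* 30, 2015.
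- [Haa13] J. Haah. Commuting Pauli Hamiltonians as maps between free modules. *Comm. Math. Phys.* 324, 2013.
- [Hoc73] M. Hochster. Non-openness of loci in Noetherian rings. *Duke Math. J.* 40, 1973.
- [Hör71] L. Hörmander. Fourier integral operators I. *Acta Math.* 127, 1971.
- [Obe90] U. Oberst. Multidimensional constant linear systems. *Acta Appl. Math.* 20, 1990.
- [PBC+23] B. Poór, R. I. Booth, T. Carette, J. van de Wetering, L. Yeh. The qupit stabiliser ZX-travaganza. arXiv:2306.05204.
- [Pre09] M. Prest. *Purity, Spectra and Localisation*. Cambridge University Press, 2009.
- [Vil20] R. Vilmart. The structure of sum-over-paths, its consequences, and completeness for Clifford. arXiv:2003.05678.

## A Axiom tables

The following fusion laws are built into Definition 1. Grey spiders are flexsymmetric, and the phase-free spider $1\to1$ is the identity. Spiders joined by plain wires fuse and add their phases, and plain loops disappear. Parallel edges add their labels, and an edge labelled $0$ disappears. Reversing an edge conjugates its label. A loop labelled $c$ adds $c+\bar c$ to $Q_{vv}$.

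| Semantics | Ring | Rules besides Id, Move, Del, Dot |
|---|---|---|
| All pointed modules | any | One, Idem |
| $\mathsf{AffLagRel}_R$ | any | One, Idem, Cut, Zero |
| $\mathsf{AffLagRel}_R$ | domain with bounded Betti numbers | Tor; bounded One, Cut, Zero |
| All pointed modules, with $\top$ | any | One, Idem, Top, Inv, Drop |
| $\mathsf{AffCoisotRel}_R$ | domain with bounded Betti numbers | third row, and Top, Inv, Drop, Free |

## B Proofs

### B.1 Proofs of section 3

**Proof of Proposition 5.** When wires are glued, the equations at the merged vertices sum to the equation at the new vertex. Conversely, given a solution of the latter, choose a spanning tree of the glued wires and give the other glued wires momentum zero. The momenta on the tree can then be solved for, starting from the leaves. So the interpretation is functorial.

Both sides of (Id) say that $x=x'$ and $z+z'=0$. Both sides of (Move) force $y=f$, and a value $w$ of the internal vertex on the left gives the same momenta as $w+\partial_yT$ on the right. The scalars in (Del), (Dot) and (One) always have a solution. Finally, scalars denote truth values, which gives (Idem). ∎

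**Proof of Lemma 6.** (1) It suffices to treat a single variable $y$. If $f$ has at most two variables, split $T$ into the phase at $y$, the edges at $y$, and terms without $y$. Apply (Move) to the phase and to each edge. The second equation is (Del).

If $f$ has $k>2$ variables, write $f=f_1+ax+bx'$, where $f_1$ has $k-2$ variables. The case just treated gives

$$\delta(y-f)=\int_{y'}\delta(y'-ax-bx')\,\delta(y-f_1-y').$$

The form $f_1+y'$ has $k-1$ variables. Both claims follow by induction, treating first $y$ and then $y'$.

(2) Evaluate $\int_{y,y'}\delta(y+y')[T(y',u)]$ by eliminating either $y$ or $y'$. This proves invariance under $y\mapsto-y$, and hence $\delta(g)=\delta(-g)$ for all $g$. Now evaluate $\int_{y,y'}\delta(y'-y-f)[T(y',u)]$ in the same two ways.

(3) The left side equals $\int_y\delta(y-f)\delta(y)[T(y,u)]$. Use $\delta(y)$ to replace $y$ by $0$ in $T$, and then eliminate $y$. For the last claim, $\delta(0)=1$ by (Dot).

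(4) Apply (Id) to each output wire. ∎

**Proof of Proposition 3.** Write $Q=\begin{pmatrix}A&B\\B^*&C\end{pmatrix}$, with $C$ of size $k$. The relation of $\int_y[S]$ is empty or a coset of

$$L=\{(Ax+By,\,x):B^*x+Cy=0\}.$$

Two points of $L$, with witnesses $u=(x,y)$ and $u'=(x',y')$, satisfy $z^*x'=u^*Qu'=x^*z'$. So $L$ is isotropic. Over a domain, let $r$ be the rank of $(B^*\ C)$. The witnesses form a module of rank $n+k-r$, and those mapping to zero form one of rank $k-r$. So $L$ has rank $n$.

Conversely, let $L=\{(G_zu,G_xu)\}$ be isotropic, so that $\Sigma=G_z^*G_x$ is Hermitian. In case (1) put $a=1$. In case (2), $L^\perp/L$ is finitely generated and torsion, so we can choose $a\ne0$ with $aL^\perp\subseteq L$. Consider

$$\psi=\int_{u,w}\big[\langle aw,x-G_xu\rangle+\langle x,G_zu\rangle-\Sigma(u)\big].$$

Its equations over $R$ reduce to $x=G_xu$, $z=G_zu+aw$ and $G_x^*w=0$. The last says that $(w,0)\in L^\perp$. Hence

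$$[\![\psi]\!]=L+a\,(L^\perp\cap\{x=0\})=L.\tag{3}$$

The diagram $\psi(x-x_0)[\langle z_0,x\rangle]$ denotes $L+(z_0,x_0)$. Tensoring with $\delta(1)$ gives the empty set. ∎

**Proof of Lemma 7.** Let $N_0$ be the pointed module with generators $u,e$ and relations $f(u)=0$. Its elements are represented by forms. Construct $N_{k+1}$ from $N_k$ as follows. For every implication $f_0\Rightarrow\exists v_0\,g_0$ in $\mathcal I$, and every tuple of forms $h$ with $f_0(h)=0$ in $N_k$, adjoin new generators $v_0$ and the relations $g_0(h,v_0)=0$.

The colimit satisfies $\mathcal I$, so it contains a tuple $v$ with $g(u,v)=0$. This fact uses finitely many adjunctions, and each of these uses finitely many from earlier stages. We obtain a finite sequence of systems $f=f^0\subseteq\dots\subseteq f^l=f'$, with $g(u,v)=Xf'$. Each step adds relations $g_0(h,v_0)$, where $f_0(h)=X_if^i$ for some matrix $X_i$.

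Lemma 6(3) and the equation associated with $f_0\Rightarrow\exists v_0\,g_0$ give

$$\delta(f^i)=\delta(f^i)\delta(f_0(h))=\delta(f^i)\delta(f_0(h))\int_{v_0}\delta(g_0(h,v_0))=\int_{v_0}\delta(f^{i+1}).$$

This proves the first claim.

For the second, replace $\delta(f)$ by $\int\delta(f')$ and shift $v$ by $v(u,u')$. The constraint $\delta(g)$ becomes $\delta(Jv+Xf')$, and then $\delta(Jv)$ by Lemma 6(3). Now undo the replacement.

For (2), make the same replacement. Lemma 6(3) turns $\langle w,Gy\rangle$ into $\langle w,Jv\rangle=\langle J^*w,v\rangle$, and then into $0$. ∎

**Proof of Lemma 8.** Put $u=(x,y)$ and $k=(0,w)$. By the definition of $\delta$,

$$\sigma_\psi=\int_{u,w}[\langle k,Qu+q\rangle]=\int_w\delta(Qk)[\langle q,k\rangle].$$

In $\psi\sigma_\psi$, shift $y$ to $y-w$. By (1),

$$S(u-k)+\langle q,k\rangle=S(u)-\langle u,Qk\rangle+S_0(k).$$

The constraint $\delta(Qk)$ removes the middle term. What remains is $\psi$ times a linear scalar, so $\psi\sigma_\psi=\psi$.

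Now let $s=\int_u[S]$ be a scalar. Then

$$s\bar s=\int_{u,k}[S(u+k)-S(u)]=\int_k\delta(Qk)[\langle q,k\rangle+S_0(k)].$$

Multiply by $\sigma_s=\int_u\delta(Qu+q)$. The two constraints remove the term $\langle q,k\rangle=\langle Qu+q,k\rangle-\langle u,Qk\rangle$. So $\sigma_ss\bar s=\sigma_s$ by (One). Since $\sigma_ss=s$, we get $s\bar s=\sigma_s$. By (Idem), $s=s\sigma_s=ss\bar s=s\bar s=\sigma_s$. ∎

**Proof of Lemma 9.** For a state $\chi$, write $\chi(g)$ for $\int_{x''}\delta(x''-g)\chi(x'')$. Consider the context with boundary $(z,x,y)$ given by

$$\mathcal C[\chi]=\delta(f_\psi)[-S(x,y)]\int_{x'}\chi(x+x')\,\bar\varphi_0(x')[-\langle z,x'\rangle].$$

For $\chi=\psi$, shift the internal variables $y_1$ of $\psi$ by $y$. By (1) and the constraint $\delta(f_\psi)$, its potential becomes $S(x,y)+\langle z,x'\rangle+S_0(x',y_1)$. Hence $\mathcal C[\psi]$ is $\delta(f_\psi)$ times a linear scalar, and so equals $\delta(f_\psi)$.

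For $\chi=\varphi$, shift the internal variables $y'$ of $\varphi$ by the internal variables $y''$ of $\bar\varphi_0$. By (1), the potential under the integral becomes

$$S'(x,y')+\langle f_\varphi(z,x,y'),(x',y'')\rangle .$$

So the equation $\psi=\varphi$ proves

$$\delta(f_\psi)=\delta(f_\psi)\int_{y'}\delta(f_\varphi)[S'(x,y')-S(x,y)].$$

Multiply both sides by $\int_{y_2}\delta(f_\varphi(z,x,y_2))$. On the right, shifting $y_2$ by $y'$ turns the new factor into a linear scalar. So the right side is unchanged, which proves $\mathrm{Eq}(I_{\psi\varphi})$. ∎

**Proof of Lemma 10.** Consider the overlap

$$s=\int_{x',y',y''}[S'(x',y')-S(x',y'')].$$

Its equations say that $[\![\psi]\!]$ and $[\![\varphi]\!]$ meet. In a model of $\mathcal I$ this holds whenever $[\![\psi]\!]$ is nonempty. So $\sigma_\psi\sigma_s=\sigma_\psi$ by Lemma 7 and (One). Lemma 8 then gives $\psi=\sigma_\psi\psi s$.

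Put $u=(x,y)$. In $\psi s$, change variables by $(x',y'')=u-k$, where $k=(a,b)$, and write $Qk=(p,r)$. By (1),

$$S(u)-S(u-k)=\langle x,p\rangle+\langle y,r\rangle+\langle q,k\rangle-S_0(k).$$

The integral over $y$ produces $\delta(r)$. Therefore

$$\psi=\int_{u_1,k}\delta(\partial_yS(u_1))\,\delta(r)\,[\langle x,p\rangle+\langle q,k\rangle-S_0(k)]\int_{y'}[S'(x-a,y')].\tag{4}$$

Every model of $\mathcal I$ satisfies the implication

$$\partial_yS(u_1)=0,\ r=0\quad\Longrightarrow\quad\exists b'\ \ Q'(a,b')=(p,0).$$

Indeed, $u_1$ and $u_1+k$ witness two points of $[\![\psi]\!]=[\![\varphi]\!]$ which differ by $(p,a)$, and we subtract their witnesses for $\varphi$.

By Lemma 7, we can replace the two constraints in (4) by $\int\delta(f')$. We also obtain a form $b'$ such that $k'=(a,b')$ satisfies $Q'k'-(p,0)=Xf'$. Neither $f'$ nor $b'$ involves $u'=(x,y')$. Shift $y'$ to $y'-b'$. The last potential in (4) becomes

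$$S'(u'-k')=S'(u')-\langle u',Q'k'\rangle-\langle q',k'\rangle+S'_0(k').$$

The constraint $\delta(f')$ turns $\langle u',Q'k'\rangle$ into $\langle x,p\rangle$, which cancels the same term in (4). Now $u'$ occurs only in $S'(u')$. Hence $\psi=\varphi c$ for a scalar $c$.

By symmetry, $\varphi=\psi c'$ for a scalar $c'$. Thus $\psi=\psi c'c$, and (Idem) gives $\varphi=\psi c'cc'=\psi c'c=\psi$. ∎

**Proof of Theorem 12.** The rules hold in $(R,1)$. Let $\psi=\varphi$ hold in $(R,1)$. By Theorem 11 it suffices to verify it in every pointed module $M$ satisfying (Cut) and (Zero). We may assume $M\ne0$.

If both relations are empty over $R$, then (Zero) makes them empty over $M$. Otherwise they have a common point over $R$, which gives a common point over $M$ on multiplying by $e$. In this case $\psi_0=\varphi_0$ holds in $R$. By Lemma 9 and soundness, $I_{\psi_0\varphi_0}$ and $I_{\varphi_0\psi_0}$ are admissible, so they hold in $M$. The two relations over $M$ are therefore intersecting cosets of the same subgroup, and so are equal. ∎

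### B.2 Proofs of section 4

We use the following standard facts, where $M^+=\operatorname{Hom}_{\mathbb Z}(M,\mathbb Q/\mathbb Z)$ has the action $(r\lambda)(m)=\lambda(\bar rm)$.

- A module $M$ is flat if and only if $M^+$ is injective. Over a Noetherian ring, $M$ is injective if and only if $M^+$ is flat.
- A flat module satisfies every linear implication which holds in $R$. A module which is not flat fails some $(H,1,Z)$ with $\operatorname{im}Z=\ker H$ over $R$.
- In a commutative Noetherian ring of dimension $d$, every radical ideal is the radical of an ideal with $d+1$ generators (Kronecker's theorem).

The first part of the next lemma is elementary duality [Pre09].

**Lemma 20.**

1. *Over any ring, the annihilator in $M$ of the subgroup $G\ker H$ formed in $M^+$ is $\{m:G^*m\in\operatorname{im}H^*\}$. Hence $M^+$ satisfies a linear implication $I$ if and only if $M$ satisfies $I^*$.*
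2. *If $(H,G,J)$ holds in a domain $R$, then $(H,aG,aJ)$ is admissible for some $a\neq0$.*

*Proof.* (1) We have $(A\lambda)(m)=\lambda(A^*m)$, and $\mathbb Q/\mathbb Z$ is an injective cogenerator. So $\ker H$ in $M^+$ and $\operatorname{im}H^*$ in $M$ are each other's annihilators, which gives the formula. Likewise $\operatorname{im}J$ in $M^+$ is the annihilator of $\ker J^*$ in $M$, which gives the second claim.

(2) The implication holds over the field of fractions. Linear algebra and clearing denominators give $aG=JU+VH$ over $R$, with $a\neq0$. If $(aJ)^*w=0$, then $J^*w=0$, and so $(aG)^*w=H^*V^*w$. ∎

**Lemma 21.** *A domain $R$ which is a quotient of a regular ring $T$ of finite dimension $D$ has bounded Betti numbers.*

*Proof.* For a surjection of Noetherian local rings $T'\to R'$ with residue field $k$, Serre's inequality [Avr98, Proposition 3.3.2] bounds the Poincaré series coefficientwise:

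$$P^{R'}_k(t)\preccurlyeq\frac{P^{T'}_k(t)}{1-t\,(P^{T'}_{R'}(t)-1)}.$$

Apply it to the localisations of $T\to R$. The numerator is bounded by $(1+t)^D$. The series $P^{T'}_{R'}$ is bounded by the ranks in one fixed resolution of $R$ by finitely generated free $T$-modules, starting with $T$. Neither bound depends on the prime. ∎

Until the end of the proof of Theorem 14, assume that $R$ has bounded Betti numbers, and work with the rules of that theorem. Every prime $\mathfrak p$ contains an ideal $\mathfrak a_\mathfrak p$ with $\gamma$ generators such that

$$\sqrt{\mathfrak a_\mathfrak p}=\mathfrak p,\qquad\mathfrak a_\mathfrak pR_\mathfrak p=\mathfrak pR_\mathfrak p.$$

To obtain it, take $\beta$ elements of $\mathfrak p$ generating $\mathfrak pR_\mathfrak p$ and add the $d+1$ elements given by Kronecker's theorem. If $\mathfrak p$ is maximal, then $\mathfrak a_\mathfrak p=\mathfrak p$.

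**Lemma 22.** *Let $M$ satisfy the admissible implications whose matrices have at most $\beta$ rows and columns. Then its torsion submodule $E$ is injective and $F=M/E$ is flat. Consequently $M\cong E\oplus F$ satisfies every admissible implication.*

*Proof.* Fix a prime $\mathfrak p$. Clearing denominators in the minimal resolution of $k(\mathfrak p)$ gives a complex $X_{d+2}\to\dots\to X_0$ of free $R$-modules of rank at most $\beta$, which localises at $\mathfrak p$ to the start of that resolution. Some $c\notin\mathfrak p$ kills $H_i(X)$ for $1\le i\le d+1$.

For these $i$ and any $a'\ne0$, the implication $(a'\partial_i,c,\partial_{i+1})$ holds in $R$. By Lemma 20(2), $M$ satisfies $(a'\partial_i,ac,a\partial_{i+1})$ for some $a\neq0$. If $\partial_iy$ is torsion, choose $a'$ killing it. Then $cy\in\operatorname{im}\partial_{i+1}$ modulo torsion. So $c$ kills $H_i(X\otimes F)$, and

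$$\operatorname{Tor}_i(R/\mathfrak p,F)_\mathfrak p=0\qquad(1\le i\le d+1).$$

We claim that $\operatorname{Tor}_i(R/\mathfrak p,F)=0$ for $1\le i\le d+1-\dim R/\mathfrak p$, by induction on $\dim R/\mathfrak p$. For $x\notin\mathfrak p$, the module $R/(\mathfrak p+xR)$ is filtered by modules $R/\mathfrak q$ of smaller dimension. So $\operatorname{Tor}_{i+1}(R/(\mathfrak p+xR),F)=0$, and $x$ acts injectively on $\operatorname{Tor}_i(R/\mathfrak p,F)$. This module therefore embeds in its localisation at $\mathfrak p$, which is zero. The case $i=1$ of the claim shows that $F$ is flat.

The implications $(a,1,b)$ with $a,b\ne0$ are admissible, so $E$ is divisible and $E^+$ is torsion-free. The hypothesis on $M$ is closed under adjoints, so $M^+$ satisfies it too. Since $F^+$ is injective, $E^+$ is a summand of $M^+$ and also satisfies it. By the first part of the proof, $E^+$ is flat. Hence $E$ is injective.

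Finally, let $I$ be admissible. The flat module $F$ satisfies $I$. The flat module $E^+$ satisfies $I^*$, so $E$ satisfies $I$. ∎

Lemma 7 now applies to every admissible implication. In particular, equation (2) is available for all of them.

**Lemma 23.** *The rules prove $t_C=1$ for every matrix $C$. Hence they prove every instance of (Cut).*

*Proof.* We have $t_C=\int_{w,y}[\langle w,Cy\rangle]=t_{C^*}$. Adjoining a column which is a combination of the others does not change $t_C$, by a shift and (Dot). Passing from $C$ to $\begin{pmatrix}C&X\\0&1\end{pmatrix}$ does not change it either, by substitution. Up to permutations, these are the Tietze transformations. So $t_C$ depends only on $N=\operatorname{coker}C$, and we write it as $t(N)$.

Let $0\to N'\to N\to N''\to0$ be exact, with $N'$ torsion. Then $N$ has a presentation matrix $\begin{pmatrix}A&B\\0&C\end{pmatrix}$, where $A$ presents $N'$ and $C$ presents $N''$. The implication $(C,B,A)$ holds in $R$ because $N'\to N$ is injective. Its adjoint holds because $A^*$ is injective. By (2),

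$$t(N)=\int_{w,y}\delta(A^*w)\,\delta(Cy)[\langle w,By\rangle]=t(N')\,t(N'').$$

Let $\mathfrak p\ne0$. The module $R/\mathfrak a_\mathfrak p$ has a filtration with one factor $R/\mathfrak p$ and all other factors of the form $R/\mathfrak q$ with $\mathfrak q\supsetneq\mathfrak p$. Also $t(R/\mathfrak a_\mathfrak p)=1$, since this scalar has $\gamma+1$ vertices. Induction on $\dim R/\mathfrak p$ gives $t(R/\mathfrak p)=1$. So $t(N)=1$ for every finitely generated torsion module $N$, and $t_C=t_{C^*}=1$ whenever $C$ is injective.

For general $C$, choose $P$ with $\operatorname{im}P=\ker C$. Choose a matrix $Z$ over $R$ which, over the field of fractions, maps $\ker C$ isomorphically onto its target. Then $\binom CZ$ and $(ZP)^*$ are injective, so

$$1=\int_{y,w}\delta(Cy)[\langle w,Zy\rangle].$$

Introduce unused variables $u$ by (Dot), and shift $y$ by $Pu$. The integral over $u$ produces $\delta((ZP)^*w)$. The implication $(C,Z,ZP)$ is admissible, so (2) gives $1=t_C\,t_{(ZP)^*}=t_C$.

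The last claim follows from Lemma 7. ∎

**Lemma 24.** *The rules prove every instance of (One).*

*Proof.* For Hermitian $C$, put $s_C=\int_y[C(y)]$. We claim that $s_{P^*CP}=s_C$ for every square matrix $P$ with $\det P\neq0$. By substitution,

$$s_{P^*CP}=\int_{y,u}\delta(y-Pu)[C(y)]=\int_{y,w}\delta(P^*w)[\langle w,y\rangle+C(y)].$$

Choose $Z$ with $\operatorname{im}Z=\ker C$. Introducing unused variables $u$ and shifting $y$ by $Zu$ inserts the constraint $\delta(Z^*w)$. The implication

$$P^*w=0,\ Z^*w=0\ \Longrightarrow\ \exists b\ \ w=Cb$$

is admissible. It holds in $R$ because $P^*$ is injective, and its adjoint holds because $\ker C=\operatorname{im}Z$. Apply (Cut), eliminate $w$, and shift $y$ to $y-b$. Since $Z^*C=0$, and $\langle Cb,y-b\rangle+C(y-b)=C(y)-C(b)$, we obtain

$$s_{P^*CP}=s_C\int_b\delta(P^*Cb)[-C(b)].$$

The implication $(P^*C,1,Z)$ holds in $R$. By Lemma 20(2) and (Cut), we may insert $\int_u\delta(a(b-Zu))$ for some $a\ne0$. After shifting $b$ by $Zu$, the second factor becomes

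$$\int_b\delta(P^*Cb)\,\delta(ab)[-C(b)].$$

The rule (Tor) removes the diagonal terms of $-C(b)$. Equation (2) for the admissible implications $(a,c,\bar a)$ removes its edges. What remains is $1$ by Lemma 23. This proves the claim.

Over a field with involution, every Hermitian matrix is congruent to a block diagonal matrix with blocks of size at most two. Clearing denominators, we can choose $P$ so that $P^*CP$ has this form. Then $s_C$ is a product of linear scalars with at most two vertices, so $s_C=1$. ∎

**Proof of Theorem 14.** All the listed rules hold in $(R,1)$. By Theorem 12 and Lemmas 23 and 24, it remains to derive (Zero) and (Idem).

Let $(M,e)$ satisfy the implications underlying the listed instances of (Cut) and (Zero), with $M\ne0$. Write $M=E\oplus F$ as in Lemma 22, and let $e_F$ be the component of $e$ in $F$. Every maximal ideal $\mathfrak m$ has $\gamma$ generators, so $e\notin\mathfrak mM$. We have $\mathfrak mE=E$, because $E$ is divisible, and is zero if $R$ is a field. Hence $e_F\notin\mathfrak mF$.

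For every prime $\mathfrak p$, the module $F/\mathfrak pF$ is torsion-free over $R/\mathfrak p$, and $e_F$ has nonzero image in it. So the map $R\to F$, $1\mapsto e_F$, is injective and stays injective modulo every prime. Its cokernel is therefore flat, and the map is pure. It follows that

$$\text{a system }f=0\text{ which is solvable in }(M,e)\text{ is solvable in }(R,1).\tag{5}$$

So the implication underlying any instance of (Zero) holds in all these models. Lemma 7 and (One) derive that instance.

Now let $s=\int_y[S]$ be a scalar. If $\nabla S=0$ has a solution over $R$, shifting by it makes $s$ linear, so $s=1$. Otherwise (Zero) and $s=s\sigma_s$ give $s=s\,\delta(x)$ for a free vertex $x$. Applying this at each vertex of a second copy of $s$ gives $ss=s\int_y\delta(y)[S]=s$. ∎

**Proof of Corollary 15.** The listed instances of (Cut) make the torsion submodule of any model divisible. Over a Dedekind domain, divisible modules are injective and torsion-free modules are flat. So the conclusion of Lemma 22 holds. We can take $\mathfrak a_\mathfrak p=\mathfrak p$, which has two generators, or one in the principal case. The rest of the proof is unchanged. ∎

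**Proof of Theorem 16.** *The ring.* The construction is in the style of the examples of Nagata and Hochster [Hoc73]. Let $\mathbb L=\mathbb F_2(x_{j,i}:1\le i\le j)$. Let $\mathbb K_j$ be the subfield generated by the squares $x_{j,i}^2$ and all $x_{j',i}$ with $j'\neq j$. Then $\mathbb K_j$ contains the subfield $\mathbb L^2$ of squares, and $[\mathbb L:\mathbb K_j]=2^j$. Each element of $\mathbb L$ lies in all but finitely many $\mathbb K_j$. Choose distinct $\alpha_j\in\mathbb L^2$ and put

$$R=\{f\in\mathbb L[t]:f(\alpha_j)\in\mathbb K_j\text{ for all }j\}.$$

The principal ideal domain $\mathbb L^2[t]$ lies in $R$ and contains the square of every element of $\mathbb L[t]$. So its primes correspond bijectively to those of $R$. Hence $R$ has dimension one, and each nonzero element lies in finitely many maximal ideals.

A polynomial violates only finitely many of the defining conditions, and multiplying by $t-\alpha_j$ repairs the $j$-th. So the local ring of $R$ over a maximal ideal $\mathfrak n$ of $\mathbb L^2[t]$ is the discrete valuation ring $\mathbb L[t]_\mathfrak n$, unless $\mathfrak n=(t-\alpha_j)$. In that case it is

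$$A_j=\mathbb K_j+(t-\alpha_j)\,\mathbb L[t]_\mathfrak n,$$

which is finite over $\mathbb K_j[t]_{(t-\alpha_j)}$. A domain is Noetherian if its local rings are Noetherian and each nonzero element lies in finitely many maximal ideals. So $R$ is Noetherian.

*A module which is not flat.* Fix $N\geq1$ and $j>58N^2$. Translate $t$ so that $\alpha_j=0$, and write $\mathbb K=\mathbb K_j$, $A=A_j$, $O=\mathbb L[t]_{(t)}$ and $k=2^j$. For a finite-dimensional $\mathbb L$-space $W$ with a $\mathbb K$-subspace $U$, define the $A$-module

$$M(W,U)=U+t\,(O\otimes_{\mathbb L}W).$$

Thus $A=M(\mathbb L,\mathbb K)$. Let the entries of $\tau\in\mathbb L^k$ form a $\mathbb K$-basis of $\mathbb L$. Take $W=\mathbb L^k/\mathbb L\tau$, let $U$ be the image of $\mathbb K^k$, and put $M=M(W,U)$.

The module $M$ is finitely generated and torsion-free of rank $k-1$. Its quotient by the maximal ideal $tO$ of $A$ is $U$, which has dimension $k$. So $M$ is not free over $A$, and hence is not flat over $R$.

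*Small implications hold in $M$.* Let $(H,G,J)$ hold in $R$, and hence in $A$. Suppose that it has $m\le3N$ universal variables and $l\le N$ existential variables. Let the $\rho\le m$ columns of $B$ be a basis of $\ker H$ over $O$, and put

$$\Lambda=\{(\eta,\ v\bmod t):\eta\in O^\rho,\ v\in O^l,\ GB\eta=Jv\}\subseteq O^\rho\times\mathbb L^l .$$

If $\eta\in tO^\rho$, then $B\eta\in A^m$, so $GB\eta=Jv$ for some $v\in A^l$. Multiplying by $t$ shows that $\Lambda$ contains $t^2O^\rho\times0$. So $\Lambda$ is the preimage of an $\mathbb L$-subspace $\Lambda'$ of $(O/t^2O)^\rho\times\mathbb L^l=\mathbb L^{2\rho+l}$.

Since $O\otimes W'$ is free over $O$, the implication holds in a module $M(W',U')$ exactly when

$$\forall\eta_0,\eta_1\in W'^\rho:\quad B(0)\eta_0\in U'^m\ \Longrightarrow\ \exists v_0\in U'^l\ \ (\eta_0,\eta_1,v_0)\in\Lambda'\otimes W'.\tag{6}$$

The matrix $B(0)$ and a set of equations for $\Lambda'$ involve at most $m^2+(2m+l)^2\le58N^2$ elements of $\mathbb L$. These generate a field $\mathbb L_0$ of degree less than $k$ over $\mathbb K$. Statement (6) makes sense for any $\mathbb L_0$-space with a $\mathbb K$-subspace, and it passes to direct sums and summands.

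It holds for $(\mathbb L,\mathbb K)$, and so for the summands $(\mathbb L_0,\mathbb K)$ and $(\mathbb L_0,0)$. The entries of a nonzero multiple of $\tau$ span $\mathbb L$ over $\mathbb K$, so $\mathbb L\tau\cap\mathbb L_0^k=0$. Hence $(W,U)$ is a direct sum of $k$ copies of $(\mathbb L_0,\mathbb K)$ and some copies of $(\mathbb L_0,0)$. Therefore (6) holds for $(W,U)$, and the implication holds in $M$.

*Conclusion.* In the pointed module $(R\oplus M,(1,0))$, a diagram $D$ denotes $[\![D]\!]_R\times[\![D_0]\!]_M$. Suppose that $D=D'$ holds in $(R,1)$ and that both sides have size at most $N$. Either both relations are empty over $R$, or $D_0=D_0'$ holds in $R$. In the latter case, each of the two inclusions is a linear implication with $m\le3N$ and $l\le N$, so $D_0=D'_0$ holds in $M$. In both cases the pointed module satisfies $D=D'$.

However, $M$ is not flat, so it fails some $(H,1,Z)$ which holds in $R$. Since $M$ is torsion-free, it also fails the admissible implication $(H,a,aZ)$ given by Lemma 20(2). The corresponding instance of (Cut) is true in $(R,1)$ and false in $(R\oplus M,(1,0))$. So it does not follow from the true equations of size at most $N$. ∎

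### B.3 Proofs of sections 5 and 6

**Proof of Theorem 17.** Soundness is immediate from Definition 2. Every state with $n$ outputs is derivably at most $\top^{\otimes n}$. To see this, use (Id) to give the outputs and the copies of $\top$ distinct vertices. Then attach $\top$ to all other vertices by (Top), remove the potential by (Inv), and delete the internal vertices by (Drop).

*The case $\mathcal E=\varnothing$.* Every state is $\psi\circ\top^{\otimes k}$ for a diagram $\psi:k\to n$ without $\top$, and it denotes the image of $\psi$. Suppose that $\operatorname{im}\psi\subseteq\operatorname{im}\varphi$ in all pointed modules. Taking $e=0$ gives $\operatorname{im}\psi_0\subseteq\operatorname{im}\varphi_0$ in all modules.

Apply Lemma 20(1) to the set $\{(Ax+By,x):B^*x+Cy=0\}$ denoted by a linear state. It shows that the interpretation in $M$ is the annihilator of the interpretation in $M^+$, under the pairing $((\lambda,\mu),(z,x))\mapsto\lambda(x)-\mu(z)$. So the subgroup $\psi_0(0)=\{v:(0,v)\in[\![\psi_0]\!]_M\}$ is the annihilator of $\operatorname{im}\psi_0$ in $M^+$. Hence $\varphi_0(0)\subseteq\psi_0(0)$.

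Let $\varphi^\circ$ be the mirror image of $\bar\varphi$, which denotes the converse of $\varphi$. The composite $\varphi\circ\varphi^\circ$ relates $v$ to $w$ exactly when $v\in\operatorname{im}\varphi$ and $w-v\in\varphi_0(0)$. Thus $\psi=\varphi\circ\varphi^\circ\circ\psi$ in all pointed modules. This is derivable by Theorem 11, and so

$$\psi\circ\top^{\otimes k}=\varphi\circ(\varphi^\circ\circ\psi\circ\top^{\otimes k})\le\varphi\circ\top^{\otimes k'},$$

where $k'$ is the number of inputs of $\varphi$.

*The general case.* We may now use freely any inequality which holds in all pointed modules. For a formula $A=\{g(u):f(u)=0\}$, put

$$\mathrm{cl}(A)=\top(x)\int_u\delta(f)\,\delta(x-g).$$

This state has position in $A$ and arbitrary momentum. For a state $Y$, consider the contexts

$$\mathcal C[X]=\top(z)\top(x)\int_{x'}X(x+x')\,\bar Y_0(x')[-\langle z,x'\rangle],\qquad
\mathcal C'[Z]=\int_{z,x}Z(z,x)\,Y_0(x'-x)[\langle z,x'\rangle].$$

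By Definition 2, $\mathcal C[X]$ has the same interpretation as $\mathrm{cl}([\![X]\!]+[\![Y_0]\!])$, and $\mathcal C'[\mathrm{cl}(A)]$ denotes $A+[\![Y_0]\!]$. So $X\le Y$ proves

$$\mathrm{cl}[\![X]\!]\le\mathcal C[X]\le\mathcal C[Y]=\mathrm{cl}[\![Y]\!].$$

Conversely, $\mathrm{cl}[\![X]\!]\le\mathrm{cl}[\![Y]\!]$ proves

$$X\le\mathcal C'[\mathrm{cl}[\![X]\!]]\le\mathcal C'[\mathrm{cl}[\![Y]\!]]=Y.$$

Suppose that $[\![X']\!]\subseteq[\![Y']\!]$ in all models of $\mathcal E$. Run the construction in the proof of Lemma 7 for this implication, with the inclusions in $\mathcal E$ as $\mathcal I$. The step from $f^i$ to $f^{i+1}$ uses an axiom $X\le Y$ and a form $h$ which maps every solution of $f^i=0$ into $[\![X]\!]$. It adjoins witnesses for $h\in[\![Y]\!]$.

Applying the context $Z\mapsto\top(u)\delta(f^i)Z(h(u))$ to $\mathrm{cl}[\![X]\!]\le\mathrm{cl}[\![Y]\!]$ gives

$$\mathrm{cl}\{u:f^i=0\}\le\mathrm{cl}\{u:\exists v_0\ f^{i+1}=0\}.$$

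Project these inequalities to the original boundary variables and compose them. The last set lies in $[\![Y']\!]$ in every pointed module. Hence $\mathrm{cl}[\![X']\!]\le\mathrm{cl}[\![Y']\!]$, and so $X'\le Y'$. ∎

**Proof of Corollary 18.** Over a field, a coordinate projection of a Lagrangian subspace is coisotropic. So diagrams denote relations of the stated kind.

Conversely, let $C\subseteq R^{2n}$ have coisotropic span. Apply the first equality in (3) over the field of fractions, with $a=1$, to the isotropic space $C^\perp$. It gives a Lagrangian subspace containing $C^\perp$, and hence contained in the span of $C$. Its intersection with $C$ is isotropic of rank $n$, so it is denoted by a linear state $Y$. Then $\mathcal C'[\mathrm{cl}(C)]$ denotes $C$, and cosets are obtained by translation.

The listed rules hold in $(R,1)$. By Theorem 14 they prove all the rules of $\mathsf{GSA}^\top_R$. A nonzero model $M$ is torsion-free by (Free), is therefore flat by Lemma 22, and satisfies (5).

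Take an inclusion which holds in $(R,1)$. If its left side is empty there, it is empty in $M$ by (5). Otherwise both sides have a common point, and the inclusion reduces to a linear implication which holds in $R$, and hence in the flat module $M$. Theorem 17 now applies. ∎

**Proof of Corollary 19.** The module $E=C^\infty(\mathbb R^d)$ is an injective cogenerator over $R$ [Obe90]. By injectivity, $Jv=c$ is solvable in $E$ exactly when $w^*c=0$ for all $w$ over $R$ with $J^*w=0$. Since $E$ is a cogenerator, $w^*G$ vanishes on the kernel of $H$ in $E$ exactly when $G^*w\in\operatorname{im}H^*$ over $R$.

So a linear implication $I$ holds in $E$ if and only if $I^*$ holds in $R$. Hence $\mathrm{Eq}(I)$ holds in $E$ if and only if it holds in $R$. By Lemma 9 and soundness, a linear equation $\psi=\varphi$ holds in a module exactly when $\mathrm{Eq}(I_{\psi\varphi})$ and $\mathrm{Eq}(I_{\varphi\psi})$ do. Thus $E$ and $R$ satisfy the same linear equations, and Theorem 14 applies. ∎
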